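\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{main}{Main Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\operatorname{T.V.}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The Inverse Problem for Supersonic Flow Past a Cone]{A Short Proof of Stability in the Inverse Problem for Supersonic Flow Past a Lipschitz Cone}
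\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of recovering an axisymmetric cone, and the steady supersonic potential flow around it, from the pressure on its surface. Chen, Pu, and Zhang proved that a global entropy solution exists in BV and tends to a self-similar flow, if the incoming Mach number is large and the pressure has small total variation. We give a short, self-contained proof. We first take the stream function divided by the squared radius as the transversal variable. This turns the region between the two free boundaries into a fixed thin strip, and turns conical flows into stationary solutions. We then run a Glimm scheme on the strip, whose stability rests on one explicit reflection coefficient. Finally, we read off the asymptotic behavior from the decrease of the same Glimm functional. The proof covers every adiabatic exponent $\gamma>1$ and allows jumps in the pressure.
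\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A uniform supersonic stream that meets a sharp straight cone produces an attached conical shock, followed by a self-similar flow \cite{CF}. We study the stability of this configuration when the surface pressure is prescribed and the shape of the cone is unknown.

Let $x$ be the axial coordinate, $y\ge0$ the distance to the axis, and $U=(u,v)$ the velocity. Axisymmetric potential flow satisfies
\begin{equation}\label{sys}
W(U)_x+H(U)_y=E(U,y),\qquad W=(\rho u,v),\quad H=(\rho v,-u),\quad E=\Big(-\frac{\rho v}{y},0\Big).
\end{equation}
The density $\rho$, pressure $p=\rho^\gamma$, and sound speed $c=(\gamma\rho^{\gamma-1})^{1/2}$ depend on $q=|U|$ through the Bernoulli law
\begin{equation}\label{bern}
\frac{q^2}{2}+\frac{c^2}{\gamma-1}=\frac12+\frac{c_\infty^2}{\gamma-1}.
\end{equation}
We make two assumptions.
\begin{itemize}
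\item[\textbf{(A1)}] The surface pressure $p^b>0$ belongs to $BV([0,\infty))$ and equals a constant $p_0$ on $[0,x_0]$ for some $x_0>0$.
\item[\textbf{(A2)}] The incoming flow has velocity $U_\infty=(1,0)$, density $\rho_\infty$, and Mach number $M_\infty=1/c_\infty>1$.
\end{itemize}
The inverse problem asks for a Lipschitz curve $\Gamma=\{y=b(x)\}$ with $b(0)=0$, and a solution of \eqref{sys} in $\Omega=\{x\ge0,\ y>b(x)\}$, such that
\begin{equation}\label{bc}
U|_{x=0}=U_\infty,\qquad v=b'u\ \text{ and }\ p=p^b(x)\quad\text{a.e. on }\Gamma .
\end{equation}

The map $W$ is a diffeomorphism from $\{u>c>0\}$ onto an open set $\mathcal O$. A \emph{convex entropy pair} consists of $\cE,\cQ\in C^2(\mathcal O)$ with $\nabla_W\cQ=\nabla_W\cE\,\nabla_WH$ and $\nabla_W^2\cE\ge0$. We also regard $\cE$ and $\cQ$ as functions of $U$. For $\varphi\in C_c^1(\mathbb R^2)$, put
\[
I(\cE,\cQ;\varphi)=\iint_\Omega\big(\cE\varphi_x+\cQ\varphi_y+\nabla_W\cE\cdot E\,\varphi\big)\,\dd x\dd y+\int_0^\infty\cE(U_\infty)\varphi(0,y)\,\dd y .
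\]

\begin{definition}[Entropy solutions]\label{def}
A function $U\in(BV_{\rm loc}\cap L^\infty)(\Omega)$ whose traces satisfy \eqref{bc} is an entropy solution if:
\begin{itemize}
\item[(i)] $I(\rho u,\rho v;\varphi)=0$ for all $\varphi$, and $I(v,-u;\varphi)=0$ for all $\varphi$ vanishing near $\Gamma$;
\item[(ii)] $I(\cE,\cQ;\varphi)\ge0$ for all convex entropy pairs and all $\varphi\ge0$ vanishing near $\Gamma$.
\end{itemize}
\end{definition}

Let $G(s)$ be the state behind a shock of slope $s>0$ in the incoming flow, that is, the solution with $\rho>\rho_\infty$ of
\begin{equation}\label{RH}
s(\rho u-\rho_\infty)=\rho v,\qquad u+sv=1 .
\end{equation}
Let $\tilde U(\sigma;s)$, with $\sigma=y/x$, be the self-similar solution that starts from it:
\begin{equation}\label{self}
H(\tilde U)_\sigma-\sigma W(\tilde U)_\sigma=E(\tilde U,\sigma),\qquad \tilde U(s;s)=G(s).
\end{equation}
The \emph{background solution} is the flow $\tilde U(\cdot\,;s_0)$ past the straight cone $y=b_0x$ with surface pressure $p_0$. It is constructed in Lemma \ref{profiles}.

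\begin{main}[Existence and stability]
Let $\gamma>1$ and
\[
0<p_0<p^*:=\Big(\big(\sqrt{\gamma+7}-\sqrt{\gamma-1}\big)\sqrt{\tfrac{\gamma-1}{16\gamma}}\Big)^{\frac{2\gamma}{\gamma-1}}.
\]
There are $M_0,\epsilon_0,C>0$, depending only on $(\gamma,p_0)$, such that the following holds under (A1)--(A2) whenever $M_\infty>M_0$ and $\epsilon:=\TV p^b<\epsilon_0$.
\begin{itemize}
\item[(i)] \emph{Global existence.} There are a curve $b(x)=\int_0^xb'(t)\,\dd t$ and an entropy solution $U$ with $\sup_{x>0}\TV\{U(x,y):y>b(x)\}\le C$. The solution equals $U_\infty$ beyond a strong leading shock $y=\chi(x)=\int_0^xs(t)\,\dd t$, and
\begin{gather}
\TV b'+\TV s+\sup|b'-b_0|+\sup|s-s_0|\le C\epsilon,\label{m1}\\
|U(x,y)-\tilde U(y/x;s_0)|\le C\epsilon\qquad\text{for }b(x)<y<\chi(x).\label{m2}
\end{gather}
\item[(ii)] \emph{Asymptotic behavior.} Let $p^b_\infty$, $s_\infty$, $b'_\infty$ be the limits of $p^b$, $s$, $b'$ at infinity. Then
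\begin{equation}\label{m3}
\lim_{x\to\infty}\ \sup_{b(x)<y<\chi(x)}|U(x,y)-\tilde U(y/x;s_\infty)|=0,
\end{equation}
and
\begin{equation}\label{m4}
\begin{gathered}
\tilde U(b'_\infty;s_\infty)\cdot(-b'_\infty,1)=0,\\
\frac12|\tilde U(b'_\infty;s_\infty)|^2+\frac{\gamma\,(p^b_\infty)^{\frac{\gamma-1}{\gamma}}}{\gamma-1}=\frac12+\frac{c_\infty^2}{\gamma-1}.
\end{gathered}
\end{equation}
\end{itemize}
\end{main}

\begin{remark}
This is the main theorem of Chen--Pu--Zhang \cite{CPZ}, after the reflection $(y,v)\mapsto(-y,-v)$. They assume in addition that $\gamma<3$ and $(p^b)'_+\in BV$. Neither assumption is needed below.
\end{remark}

For the direct problem, in which the cone is given, global BV solutions were first constructed by Lien--Liu \cite{LL}. They used self-similar flows as the building blocks of Glimm's scheme \cite{Glimm}. Wang--Zhang \cite{WZ} treated potential flow past cones of large angle, and Chen--Kuang--Zhang \cite{CKZ} treated isothermal flow. For smooth perturbations, see Chen--Xin--Yin \cite{CXY}. The inverse problem with prescribed pressure was solved for wedges in \cite{PZ,CPZw} and for cones in \cite{CPZ}. Problems in which the leading shock is prescribed are studied in \cite{CLPZ,LQ}.

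The proof in \cite{CPZ} is the only earlier one known to us. There the cone and the shock move across a grid of rays through the vertex, and both motions generate waves. To control these waves, two angle terms are added to the Glimm functional, and an inequality among four reflection coefficients is established by asymptotic analysis in $M_\infty$. The behavior at infinity is obtained from the generalized characteristics of Glimm--Lax \cite{GL}.

We remove these steps by a change of variable. Let $\psi$ be the stream function, $\dd\psi=y\rho(u\,\dd y-v\,\dd x)$. It vanishes on the cone and equals $\rho_\infty y^2/2$ on the shock. Hence
\[
\zeta=\psi/y^2
\]
maps the shock layer onto the \emph{fixed} strip $0<\zeta<\rho_\infty/2$, whatever the shapes of the two free boundaries. Moreover, $\zeta$ is invariant under dilations and axial translations. A conical flow with any vertex on the axis is therefore a function of $\zeta$ alone, and a displacement of the boundaries generates no waves. What remains is a system of two equations on a short interval. One end reflects waves with a coefficient of modulus close to $1$, and the other with a coefficient of modulus close to a number $\kappa<1$. This loss absorbs the effect of the source term, because the interval is short.

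The other ingredients are known. Stream-function variables are classical in the theory of hypersonic shock layers \cite{Chernyi}, and their use for weak solutions follows Wagner \cite{Wagner}. Glimm schemes built from stationary solutions are due to Liu \cite{Liu}. Weights that decrease along the path of a wave appear in Coron et al.\ \cite{CEGGP}, and in the interaction potential of \cite{CPZ}, where the number $\kappa$ also occurs. Our consistency proof uses the familiar fact that a random choice step is a conservative difference step on average; cf.\ \cite{HL}. Apart from standard analysis, the only result used without proof is Lax's local solution of the Riemann problem.

In \S\ref{s2} we describe conical flows and Riemann problems on the strip. The scheme is defined in \S\ref{s3}, one step of it is estimated in \S\ref{s4}, and uniform bounds are derived in \S\ref{s5}. Parts (i) and (ii) of the Main Theorem are proved in \S\ref{s6} and \S\ref{s7}.

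\section{Self-Similar Solutions and Riemann Problems on a Fixed Strip}\label{s2}

Write $U=q(\cos\theta,\sin\theta)$ and $c_0^2=\gamma p_0^{(\gamma-1)/\gamma}$. The condition $p_0<p^*$ is equivalent to $1-\frac{2c_0^2}{\gamma-1}>c_0$. We can thus define $\theta_0\in(0,\frac\pi2)$ and $\bar U$ by
\[
\cos^2\theta_0=1-\frac{2c_0^2}{\gamma-1},\qquad \bar U=\cos\theta_0\,(\cos\theta_0,\sin\theta_0).
\]
When $c_\infty=0$, the state $\bar U$ has pressure $p_0$ and satisfies $u>c$.

Set $\delta=\rho_\infty/2$. Both $\delta$ and $c_\infty^2$ tend to $0$ as $M_\infty\to\infty$. Near $\bar U$, the equations below depend smoothly on $(\delta,c_\infty^2)$, regarded as independent parameters. \emph{In the limit} means at $U=\bar U$ and $\delta=c_\infty=0$. Unless stated otherwise, $M_\infty$ is large and all states lie in a small neighborhood of $\bar U$. This neighborhood and the constants $C$ depend only on $(\gamma,p_0)$. We write $q^b(x)$ for the speed that corresponds to $p^b(x)$ by \eqref{bern}, so that $\TV q^b\le C\epsilon$.

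For $0\le\zeta\le\delta$, define the following functions of $(\zeta,U)$:
\[
a=\frac1{\rho u-2\zeta},\qquad \Sigma=a\rho v,\qquad F=(F_1,F_2)=(\Sigma,\ u+v\Sigma).
\]
Since
\begin{equation}\label{F0}
F(0,U)=\Big(\tan\theta,\ \frac{q}{\cos\theta}\Big),
\end{equation}
the map $F(\zeta,\cdot)$ is a diffeomorphism near $\bar U$. To an entropy pair we associate
\[
\eta=a\cE,\qquad f=\cQ-\Sigma\cE,\qquad g=-\Sigma\,\partial_{W_1}\cE .
\]
The reason for these definitions is that $\psi=\zeta y^2$ gives $\dd y=\Sigma\,\dd x+ya\,\dd\zeta$. If $y=Y(x,\zeta)$, the entropy inequalities therefore take the form
\begin{equation}\label{strip}
(Y\eta)_x+f_\zeta\le g,\qquad Y_x=\Sigma,
\end{equation}
and the boundary conditions become
\begin{equation}\label{stripbc}
|U|=q^b(x)\quad\text{at }\zeta=0,\qquad F_2(\delta,U)=1\quad\text{at }\zeta=\delta.
\end{equation}
We shall solve \eqref{strip}--\eqref{stripbc} and justify the return to the physical plane in \S\ref{s6}.

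We need an identity of Lax \cite{Lax71}. Fix any state $U_*$, and let $[\,\cdot\,]$ denote the value at $U$ minus the value at $U_*$. Along a curve of solutions $(U,s)$ of $[H]=s[W]$, we have $H'-sW'=s'[W]$. Hence
\begin{equation}\label{lax}
\big([\cQ]-s[\cE]\big)'=s'\,\big(\nabla_W\cE(U)\cdot[W]-[\cE]\big).
\end{equation}
For a convex entropy, the last factor is nonnegative if the segment from $W(U_*)$ to $W(U)$ lies in $\mathcal O$.

\begin{lemma}\label{polar}
If $F_2(\delta,V)=1$ and $s=\Sigma(\delta,V)$, then $V=G(s)$. Moreover, every convex entropy pair satisfies $(\cQ-s\cE)(V)\ge(\cQ-s\cE)(U_\infty)$.
\end{lemma}

\begin{proof}
The two hypotheses are exactly \eqref{RH}, and $\rho(V)>\rho_\infty$. With $s=\tan\theta_s$, relations \eqref{RH} and \eqref{bern} read
\[
U=U_\infty-\Big(1-\frac{\rho_\infty}{\rho}\Big)\sin\theta_s\,(\sin\theta_s,-\cos\theta_s),\qquad
\sin^2\theta_s=\frac{\int_{\rho_\infty}^\rho\gamma t^{\gamma-2}\,\dd t}{\int_{\rho_\infty}^\rho\rho_\infty^2t^{-3}\,\dd t}.
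\]
The quotient of the two integrands increases with $t$, so $s$ increases strictly with $\rho$. In particular, $G(s)$ is unique.

As $\rho$ grows from $\rho_\infty$ to $\rho(V)$, these formulas describe an arc from $U_\infty$ to $V$. Along it $u$ decreases and $c$ increases, so $u>c$ throughout. Also $\rho u\ge\rho_\infty$ by \eqref{RH}. Since $\partial_u(\rho u)=\rho(1-u^2/c^2)$, we have $\mathcal O=\{0<W_1<m(W_2)\}$, where $m(v)$ is the value of $\rho u$ at $u=c$. By \eqref{bern}, $m$ decreases with $|v|$. Thus $\mathcal O$ contains the segment from $(\rho_\infty,0)$ to $(\rho u,v)$ for each point of the arc. Now integrate \eqref{lax} with $U_*=U_\infty$.
\end{proof}

A \emph{profile} is a solution $V(\zeta)$ of the ordinary differential equation
\begin{equation}\label{ode}
\frac{\dd}{\dd\zeta}F(\zeta,V)=a\Sigma\,(1,v).
\end{equation}
This equation is regular by \eqref{F0}. As $\delta$ is small, profiles exist on all of $[0,\delta]$ and depend smoothly on their data, with uniform bounds. We write $P(\zeta;V)$ for the profile with value $V$ at $\zeta=0$.

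\begin{lemma}\label{profiles}
(i) Let $V$ be a profile and $\sigma(\zeta)=\Sigma(\zeta,V(\zeta))$. Then $\sigma'=a\sigma$, and
\begin{equation}\label{steady}
\frac{\dd}{\dd\zeta}f(\zeta,V)=g-\Sigma\eta\qquad\text{for every entropy pair.}
\end{equation}
If also $F_2(\delta,V(\delta))=1$, then $V(\zeta)=\tilde U(\sigma(\zeta);\sigma(\delta))$, and this flow is tangent to the cone of slope $\sigma(0)$.

(ii) There is a unique profile $U_0$ near $\bar U$ with $|U_0(0)|=q^b(0)$ and $F_2(\delta,U_0(\delta))=1$. It tends uniformly to $\bar U$ as $M_\infty\to\infty$.
\end{lemma}

\begin{proof}
(i) The first component of \eqref{ode} is $\sigma'=a\sigma>0$, so we may use $\sigma$ as the variable. The second component becomes $(u+\sigma v)_\sigma=v$, that is, $u_\sigma+\sigma v_\sigma=0$. Differentiating $\rho v=\sigma(\rho u-2\zeta)$ gives
\[
(\rho v)_\sigma-\sigma(\rho u)_\sigma=\frac1a-\frac2a=-\frac{\rho v}{\sigma}.
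\]
These are the differential equations in \eqref{self}. Multiplying them by $\nabla_W\cE$ gives $(\cQ-\sigma\cE)_\sigma=-a^{-1}\partial_{W_1}\cE-\cE$, which is \eqref{steady}. The last assertion follows from Lemma \ref{polar} and $\Sigma(0,U)=v/u$.

(ii) For $\delta=c_\infty=0$, the two conditions are $q=\cos\theta_0$ and $q/\cos\theta=1$. Their solution $\bar U$ is nondegenerate because $\sin\theta_0\ne0$. Apply the implicit function theorem.
\end{proof}

The profile $U_0$ is the background solution, with $b_0=\Sigma(0,U_0(0))$ and $s_0=\Sigma(\delta,U_0(\delta))$.

We turn to the homogeneous system $W_x+H_y=0$. Let $\theta_m=\arcsin(c/q)$ be the Mach angle. The eigenvalues are $\lambda_i=\tan(\theta+(-1)^i\theta_m)$, and $u>c$ gives
\begin{equation}\label{nonres}
\lambda_1<v/u<\lambda_2 .
\end{equation}
In particular, \eqref{self} is regular near $(\sigma,U)=(\tan\theta_0,\bar U)$. The solutions $\tilde U(\cdot\,;s)$ that we use are thus defined and uniformly Lipschitz on a fixed interval around $\tan\theta_0$.

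The eigenvector $r_i$ is parallel to $(-\lambda_i,1)$. We normalize it so that
\begin{equation}\label{eig}
r_i\cdot\nabla\theta=1,\qquad r_i\cdot\nabla\ln q=-(-1)^i\tan\theta_m .
\end{equation}
Since $\theta_m$ decreases with $q$, it follows that $r_i\cdot\nabla\lambda_i>0$.

Lax's theorem (\cite{Lax57}; see \cite[Chapter 5]{Bressan}) now gives the following. The right states joined to $U$ by an $i$-wave form a curve $\Phi_i(\alpha_i;U)$, tangent to $r_i$ and of class $C^2$ in all variables. We take the jump of $\theta$ as the parameter $\alpha_i$. The wave is a rarefaction for $\alpha_i>0$. For $\alpha_i<0$ it is a shock, whose speed decreases as $|\alpha_i|$ grows. Each Riemann problem $(U_l,U_r)$ has a unique small solution,
\[
U_r=\Phi(\ba;U_l):=\Phi_2(\alpha_2;\Phi_1(\alpha_1;U_l)),\qquad \ba=(\alpha_1,\alpha_2)=\cA(U_l,U_r).
\]
Here $\cA\in C^2$, and $|\ba|:=|\alpha_1|+|\alpha_2|$ is comparable to $|U_r-U_l|$.

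\begin{lemma}\label{fan}
Fix $\zeta\in[0,\delta]$, and let $U(\xi)$, $\xi=y/x$, solve a Riemann problem. Then $\mu=(\rho u-2\zeta)\xi-\rho v$ is an increasing bi-Lipschitz function of $\xi$. Call $R(\mu):=U(\xi)$ the \emph{fan} at $\zeta$. There are constants $0<\mu_0<\mu_1$ such that its $1$-wave lies in $[-\mu_1,-\mu_0]$ and its $2$-wave in $[\mu_0,\mu_1]$. For every convex entropy pair and $\bar\mu>\mu_1$, with the argument $\zeta$ omitted,
\begin{equation}\label{fanineq}
\begin{aligned}
\int_0^{\bar\mu}\big(\eta(R)-\eta(U_r)\big)\,\dd\mu&\le f(R(0))-f(U_r),\\
\int_{-\bar\mu}^0\big(\eta(R)-\eta(U_l)\big)\,\dd\mu&\le f(U_l)-f(R(0)).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Conservation of mass gives $\dd(\rho v)=\xi\,\dd(\rho u)$ as measures, so $\dd\xi=a\,\dd\mu$. On the $i$-wave, $\mu$ is close to the limit value of $\rho(u\lambda_i-v)$, whose sign is given by \eqref{nonres}. Next, the measure $\dd\cQ-\xi\,\dd\cE$ vanishes on rarefactions and is nonpositive at shocks by \eqref{lax}. Since $\xi=\Sigma+a\mu$, this measure equals $\dd(f-\mu\eta)+\eta\,\dd\mu$. Integrate it over $(0,\bar\mu)$ and over $(-\bar\mu,0)$.
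\end{proof}

\begin{lemma}\label{bdry}
Let $U$ be near $\bar U$, and let $q$ be near $|\bar U|$.
\begin{itemize}
\item[(i)] There is a unique left state $V_b(U,q)$ of speed $q$ that is joined to $U$ by a $2$-wave. Denote the strength of this wave by $A_b(U,q)$.
\item[(ii)] There is a unique right state $V_s(U)$ with $F_2(\delta,V_s)=1$ that is joined to $U$ by a $1$-wave. Denote the strength of this wave by $A_s(U)$.
\end{itemize}
These four functions are $C^2$. In the limit,
\begin{equation}\label{kappa}
|r_1\cdot\nabla_UA_b|=1,\qquad |r_2\cdot\nabla_UA_s|=\kappa:=\frac{|\tan\theta_m-\tan\theta_0|}{\tan\theta_m+\tan\theta_0}<1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F0} and \eqref{eig}, the derivatives of $\ln q$ and $\ln F_2$ in the direction $\alpha_1r_1+\alpha_2r_2$ are, in the limit,
\[
(\alpha_1-\alpha_2)\tan\theta_m\qquad\text{and}\qquad(\tan\theta_m+\tan\theta_0)\alpha_1-(\tan\theta_m-\tan\theta_0)\alpha_2 .
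\]
Both tangents are positive. So the first expression can be solved for $\alpha_2$ and the second for $\alpha_1$, and the implicit function theorem gives all the claims.
\end{proof}

\section{Approximate Solutions}\label{s3}

After a dilation we may assume that $x_0=1$. For an integer $N\ge2$, let
\[
h=\frac\delta N,\qquad \zeta_j=jh,\qquad \Lambda=\frac{5\mu_1}{\tan\theta_0},\qquad k=\frac h\Lambda,\qquad x_n=nk .
\]
Let $\vartheta_0,\vartheta_1,\dots$ be independent and uniformly distributed in $(-\frac12,\frac12)\setminus\{0\}$.

At step $n$ we have a function $U^n(\zeta)$ that is a profile on each cell $I_j=(\zeta_{j-1},\zeta_j)$, $1\le j\le N$, and a radius $Y^n_j$ for each cell. We start with $U^0=U_0$ and $Y^0_j=0$. For a function $w(\zeta,U)$, let $\av{w}^n_j$ be the mean of $w(\zeta,U^n(\zeta))$ over $I_j$. Set
\[
U^n(0-)=V_b\big(U^n(0+),q^b(x_n)\big),\qquad U^n(\delta+)=V_s\big(U^n(\delta-)\big).
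\]
For $0\le j\le N$, let $R^n_j$ be the fan at $\zeta_j$ that joins $U^n(\zeta_j-)$ to $U^n(\zeta_j+)$. Let $\ba^n_j$ be its strength and $V^n_j=R^n_j(0)$ its middle state. Thus $\ba^n_0$ is a $2$-wave, $\ba^n_N$ is a $1$-wave, and $V^n_0$ and $V^n_N$ satisfy \eqref{stripbc}.

On $I_j$, we define $U^{n+1}$ to be the profile with
\begin{equation}\label{sample}
\begin{cases}
U^{n+1}(\zeta_{j-1}+)=R^n_{j-1}(\Lambda Y^n_j\vartheta_n)&\text{if }\vartheta_n>0,\\
U^{n+1}(\zeta_j-)=R^n_j(\Lambda Y^n_j\vartheta_n)&\text{if }\vartheta_n<0,
\end{cases}
\end{equation}
and we put $Y^{n+1}_j=Y^n_j+k\av{\Sigma}^n_j$.

As long as the states stay near $\bar U$, we have
\begin{equation}\label{Y}
\tfrac12x_n\tan\theta_0\le Y^n_j\le2x_n\tan\theta_0 .
\end{equation}
For $x_n\le1$ there are no waves, and $U^n=U_0$. For $x_n\ge1$, \eqref{Y} gives the Courant--Friedrichs--Lewy condition $\frac12\Lambda Y^n_j>\mu_1$. The radii only select the sampling points, and play no part in the interaction estimates.

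\section{Interaction Estimates}\label{s4}

For waves $\ba$ on the left of waves $\bb$, Glimm's interaction amount is
\[
D(\ba,\bb)=|\alpha_2||\beta_1|+\sum_{i=1}^2\big(|\alpha_i||\beta_i|-\alpha_i^+\beta_i^+\big).
\]
It is a sum of products of positive or negative parts of the components. Hence it is subadditive in each argument, and additive when a fan is cut into two pieces.

Fix $n$. The sampling \eqref{sample} cuts each fan into a part that stays and a part that moves:
\[
\ba^n_j=\ba'_j+\bb_j .
\]
If $\vartheta_n>0$, then $\bb_j$ is the part of the $2$-wave to the right of the sampling point. It moves to $\zeta_{j+1}$, and $\bb_N=0$. If $\vartheta_n<0$, then $\bb_j$ is the part of the $1$-wave to the left of the sampling point. It moves to $\zeta_{j-1}$, and $\bb_0=0$. A shock is never cut, so $D$ vanishes on the two parts of one fan, taken from left to right.

Let $\hat\bb_j$ be the wave that arrives at $\zeta_j$, or zero if there is none. Put $D_j=D(\hat\bb_j,\ba'_j)$ if $\vartheta_n>0$, and $D_j=D(\ba'_j,\hat\bb_j)$ if $\vartheta_n<0$. Finally, let
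\[
\omega_n=|q^b(x_{n+1})-q^b(x_n)|,\qquad \tau=\frac{1-\kappa}{5}.
\]

\begin{lemma}\label{inter}
If the neighborhood of $\bar U$ is small and $M_\infty$ is large, then
\begin{align}
|\ba^{n+1}_j-\ba'_j-\hat\bb_j|&\le C\big(D_j+h|\hat\bb_j|\big)\qquad\text{for }0<j<N,\label{i1}\\
|\ba^{n+1}_0-\ba'_0|&\le(1+\tfrac\tau4)|\hat\bb_0|+C\omega_n,\label{i2}\\
|\ba^{n+1}_N-\ba'_N|&\le(\kappa+\tfrac\tau4)|\hat\bb_N|,\label{i3}\\
|V^{n+1}_0-V^n_0|+|V^{n+1}_N-V^n_N|&\le C\big(|\hat\bb_0|+|\hat\bb_N|+\omega_n\big).\label{i4}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\vartheta_n>0$. At the left end of $I_j$ we have $U^n=\Phi(\hat\bb_j;U^{n+1})$. Both functions are profiles on $I_j$. Hence $U^n-U^{n+1}$ and $\Phi(\hat\bb_j;U^{n+1})-U^{n+1}$ each vary by $O(h|\hat\bb_j|)$ across the cell, and
\begin{equation}\label{transport}
U^n(\zeta_j-)=\Phi\big(\hat\bb_j;U^{n+1}(\zeta_j-)\big)+O(h|\hat\bb_j|),\qquad1\le j\le N .
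\end{equation}

\emph{Case 1: $0<j<N$.} Here $U^{n+1}(\zeta_j+)=\Phi(\ba'_j;U^n(\zeta_j-))$. By \eqref{transport}, it suffices to prove Glimm's estimate
\[
\Xi(\beta_2,\alpha_1,\alpha_2):=\cA\big(U,\Phi(\ba;\Phi(\bb;U))\big)-\ba-\bb=O\big(D(\bb,\ba)\big)\qquad\text{for }\bb=(0,\beta_2).
\]
The function $\Xi$ is $C^2$ and vanishes for $\beta_2=0$. So it differs from $\Xi(\beta_2,0,\alpha_2)$ by $O(|\beta_2||\alpha_1|)$. The latter function vanishes on both axes, so it is $O(|\beta_2||\alpha_2|)$. It is zero when both waves are rarefactions. This proves \eqref{i1}.

\emph{Case 2: $j=0$.} No wave arrives. The $2$-wave $\ba'_0$ joins $V^n_0$ to $U^{n+1}(0+)$, so it solves the problem of Lemma \ref{bdry}(i) with the old speed $q^b(x_n)$. Passing to the new speed changes the wave and the boundary state by $O(\omega_n)$.

\emph{Case 3: $j=N$.} Here $\ba'_N=\ba^n_N$. Apply $A_s$ and $V_s$ to both sides of \eqref{transport}. By \eqref{kappa} and continuity, the derivative of $A_s$ along a $2$-wave curve has modulus at most $\kappa+\frac\tau8$. The error term contributes at most $C\delta|\hat\bb_N|\le\frac\tau8|\hat\bb_N|$. This proves \eqref{i3} and completes \eqref{i4}.

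For $\vartheta_n<0$, exchange left with right and the two families. Then $\ba^{n+1}_N=\ba'_N$ and $V^{n+1}_N=V^n_N$, as in Case 2. At $j=0$, the argument of Case 3 applies to $A_b$ and $V_b$ with $1$ in place of $\kappa$, and the change of speed adds $O(\omega_n)$.
\end{proof}

\section{Glimm-Type Functional and Uniform Bounds}\label{s5}

We give a wave at $\zeta_j$ one of the following weights, according to its family:
\[
w_1(j)=1+\tau\Big(2+\frac jN\Big),\qquad w_2(j)=1+\tau\Big(1-\frac jN\Big).
\]
The weight thus falls from $1+3\tau$ to $1$ on a round trip from the shock to the cone and back.

\begin{definition}[Glimm-type functional]
With a constant $K\ge1$ to be chosen, let
\begin{gather*}
S^n=\sum_j|\ba^n_j|,\qquad L^n=\sum_{j,i}w_i(j)|\alpha^n_{j,i}|,\qquad Q^n=\sum_{j<l}D(\ba^n_j,\ba^n_l),\\
\cF^n=L^n+KQ^n+K\sum_{m\ge n}\omega_m .
\end{gather*}
\end{definition}

Let $B^n=\sum_j|\bb_j|$ be the total strength that moves in step $n$. Let $Z^n=|\hat\bb_0|+|\hat\bb_N|$ be the part of it that reaches the boundary. Since profiles depend on their data in a Lipschitz way, summing over the jumps of $U^n$ gives
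\begin{equation}\label{near}
\sup_{0<\zeta<\delta}|U^n(\zeta)-P(\zeta;V^n_0)|+|V^n_N-P(\delta;V^n_0)|\le CS^n .
\end{equation}

\begin{proposition}\label{bounds}
There is $K$ such that, for $M_\infty$ large and $\epsilon$ small, the scheme is defined for all $N$, $n$, and $(\vartheta_n)$, and
\begin{equation}\label{decr}
\cF^{n+1}\le\cF^n-hB^n-\tfrac\tau4Z^n-\omega_n .
\end{equation}
Moreover,
\begin{equation}\label{unif}
S^n+\sup_\zeta|U^n-U_0|+\sum_{m<n}\big(|V^{m+1}_0-V^m_0|+|V^{m+1}_N-V^m_N|\big)\le C\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\cF^n\le1$ and that Lemma \ref{inter} applies at step $n$. Put $D_*=\sum_{0<j<N}D_j$.

\emph{1. The linear part.} Each moving wave loses weight $\tau/N$. A wave that arrives at the cone then has weight $1+2\tau$. By \eqref{i2}, its reflection costs at most $(1+\tau)(1+\frac\tau4)\le1+\frac32\tau$ per unit of strength. A wave that arrives at the shock has weight $1$. By \eqref{i3}, its reflection costs at most $(1+3\tau)(\kappa+\frac\tau4)\le1-\frac32\tau$. Together with \eqref{i1}, this gives
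\[
L^{n+1}-L^n\le-\frac\tau\delta\,hB^n-\frac\tau2Z^n+C_1(D_*+hB^n+\omega_n).
\]

\emph{2. The quadratic part.} List the pieces $\ba'_j$ and $\bb_j$ from left to right. Then $Q^n$ is the sum of $D$ over all pairs in this list, and the motion does not change the order. Delete the piece that reaches the boundary, and merge $\ba'_j$ and $\hat\bb_j$ into their sum for $0<j<N$. By subadditivity, this lowers the potential by at least $D_*$. By Lemma \ref{inter}, the resulting list differs from $(\ba^{n+1}_j)_j$ in $\ell^1$ by at most $C(D_*+hB^n+Z^n+\omega_n)$. Both lists have total strength at most $C\cF^n$. Hence
\[
Q^{n+1}-Q^n\le-D_*+C_1\cF^n(D_*+hB^n+Z^n+\omega_n),
\]
where $C_1$ may be taken to be the same in both estimates, and independent of $K$.

\emph{3. Induction.} Take $K=C_1+2$, and $M_\infty$ so large that $\delta\le\tau/K$. The two estimates then give \eqref{decr} whenever $C_1K\cF^n\le\tau/4$.

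There are no waves initially, so $\cF^0\le C\epsilon$. Suppose that \eqref{decr} and \eqref{i4} hold at all steps before $n$. Then $S^n\le\cF^n\le C\epsilon$ and $\sum_{m<n}(Z^m+\omega_m)\le C\epsilon$. With \eqref{i4} and \eqref{near}, this proves \eqref{unif} at step $n$, with $C$ independent of $n$ and $N$. All states that occur in the next step therefore lie within $C\epsilon+\sup|U_0-\bar U|$ of $\bar U$. For $\epsilon$ small and $M_\infty$ large, Lemma \ref{inter} applies and $\cF^n$ is as small as required. This closes the induction.
\end{proof}

Let $\EE_n$ denote expectation conditional on $\vartheta_0,\dots,\vartheta_{n-1}$. The term $hB^n$ in \eqref{decr} yields the estimate from which the asymptotic behavior will follow.

\begin{lemma}\label{decay}
For each $N$, with probability at least $\frac12$,
\begin{equation}\label{integrable}
\sum_{x_n\ge1}\frac{k\,S^n}{x_n}\le C .
\end{equation}
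\end{lemma}

\begin{proof}
Let $x_n\ge1$. If $|\vartheta_n|<\mu_0/(10\mu_1x_n)$, then \eqref{Y} puts every sampling point in $(-\mu_0,\mu_0)$. In that case all $2$-waves move if $\vartheta_n>0$, and all $1$-waves move if $\vartheta_n<0$. Hence $\EE_nB^n\ge\mu_0S^n/(10\mu_1x_n)$. By \eqref{decr}, $\sum_nhB^n\le\cF^0$. So the sum in \eqref{integrable} has bounded expectation, and Markov's inequality applies.
\end{proof}

\section{Convergence to an Entropy Solution}\label{s6}

From now on $M_\infty$ is fixed. A single computation will give both the equations and the entropy inequalities, because $\pm(1,0)$, $\pm(\rho u,\rho v)$, and $\pm(v,-u)$ are convex entropy pairs.

Extend $U^n$, $V^n_0$, $V^n_N$, and $Y^n_j$ so that they are constant in $x$ on $[x_n,x_{n+1})$. By \eqref{unif}, $\TV U^n\le C$ and $\|U^{n+1}-U^n\|_{L^1}\le ChS^n\le Ck$, and the boundary states have bounded variation in $x$. By Helly's theorem, any sequence of realizations with $N\to\infty$ has a subsequence such that, for every $x$,
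\[
U^n\to\hat U(x,\cdot)\ \text{ in }L^1(0,\delta),\qquad V^n_0\to U_b(x),\qquad V^n_N\to U_s(x).
\]
We take $\hat U(x,\cdot)\in BV(0,\delta)$ right-continuous. The radii then converge in $L^1_{\rm loc}$ to
\begin{equation}\label{Ylim}
Y(x,\zeta)=\int_0^x\Sigma\big(\zeta,\hat U(t,\zeta)\big)\,\dd t .
\end{equation}
The limits satisfy $|U_b|=q^b$ a.e., $F_2(\delta,U_s)=1$, and
\begin{equation}\label{limb}
\TV\hat U(x,\cdot)\le C,\qquad \sup|\hat U-U_0|+\TV U_b+\TV U_s\le C\epsilon .
\end{equation}
For $x<1$ they coincide with the background solution.

\begin{proposition}\label{consist}
The realizations can be chosen so that each satisfies \eqref{integrable}, and so that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_0^\delta\big(Y\eta\,\phi_x+f\phi_\zeta+g\phi\big)\,\dd\zeta\dd x\ge\int_0^\infty\big(f(\delta,U_s)\phi(x,\delta)-f(0,U_b)\phi(x,0)\big)\,\dd x
\end{equation}
for all convex entropy pairs and all Lipschitz $\phi\ge0$ with bounded support in $[0,\infty)\times[0,\delta]$. On the left, $\eta$, $f$, and $g$ are evaluated at $(\zeta,\hat U)$.
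\end{proposition}

\begin{proof}
Fix a pair and a function $\phi\in C^1$. In this proof $O(\cdot)$ may depend on them. Write $e^n_j=|\ba^n_{j-1}|+|\ba^n_j|$ and $f^n_j=f(\zeta_j,V^n_j)$.

\emph{1. One cell.} On $I_j$, the profiles $U^{n+1}$ and $U^n$ differ by $O(e^n_j)$. So $\eta(\zeta,U^{n+1})-\eta(\zeta,U^n)$ varies by $O(he^n_j)$ across the cell. We evaluate it at the end where the sample is taken, average over $\vartheta_n$, and use \eqref{fanineq} with $\bar\mu=\frac12\Lambda Y^n_j$. (For $x_n\le1$ the fans are constant, and \eqref{fanineq} holds trivially.) This gives
\begin{align*}
hY^n_j\big(\EE_n\av\eta^{n+1}_j-\av\eta^n_j\big)&\le k\big(f^n_{j-1}-f(\zeta_{j-1},U^n(\zeta_{j-1}+))\big)\\
&\quad+k\big(f(\zeta_j,U^n(\zeta_j-))-f^n_j\big)+O(h^2e^n_j)\\
&=k(f^n_{j-1}-f^n_j)+kh\av{g-\Sigma\eta}^n_j+O(h^2e^n_j),
\end{align*}
where the last line uses \eqref{steady}. Also
\[
(Y^{n+1}_j-Y^n_j)\av\eta^{n+1}_j=k\av{\Sigma\eta}^n_j+O\big(h(h+e^n_j)\big).
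\]
Therefore
\begin{multline}\label{cell}
h\big(Y^{n+1}_j\av\eta^{n+1}_j-Y^n_j\av\eta^n_j\big)+k(f^n_j-f^n_{j-1})-kh\av g^n_j\\
\le hY^n_j\big(\av\eta^{n+1}_j-\EE_n\av\eta^{n+1}_j\big)+O\big(h^2(h+e^n_j)\big).
\end{multline}

\emph{2. Summation.} Multiply \eqref{cell} by $\phi(x_n,\zeta_j)$ and sum over $j$ and $n$. Only $O(1/h)$ values of $n$ contribute, so the last terms add up to $O(h)$. The first terms on the right add up to $\mathcal R=\sum_n\mathcal R_n$, where $\mathcal R_n=O(h)$ and $\EE_n\mathcal R_n=0$. The $\mathcal R_n$ are thus orthogonal, and $\EE\mathcal R^2=O(h)$.

On the left we sum by parts, using $Y^0_j=0$ and $f^n_{j-1}=\av f^n_j+O(h+e^n_j)$. Along a convergent sequence of realizations, the result tends to the right side of \eqref{weak} minus its left side. Hence \eqref{weak} holds if $\mathcal R\to0$.

\emph{3. Choice of the realizations.} For each integer $X$, consider the triples $(\phi,\cE,\cQ)$ with $\phi$ supported in $x\le X$, and with the pair restricted to a compact neighborhood of $\bar U$. Choose a countable $C^1$-dense subset of them, and list all the chosen triples in one sequence. By Chebyshev's inequality and Lemma \ref{decay}, for each $l$ there are $N\ge l$ and a realization that satisfies \eqref{integrable} and has $|\mathcal R|\le1/l$ for the first $l$ triples. A convergent subsequence gives \eqref{weak} for all listed triples. Density and mollification of $\phi$ give the general case.
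\end{proof}

\begin{theorem}
Part (i) of the Main Theorem holds.
\end{theorem}

\begin{proof}
\emph{1. Traces.} For the pairs $(1,0)$ and $(v,-u)$, \eqref{weak} is an equality, with $f=-F_1$ and $f=-F_2$ respectively. Take $\phi=\phi_0(x)(1-\zeta/t)^+$ and let $t\to0$. This gives $F(0,\hat U(x,0+))=F(0,U_b(x))$ a.e. The same argument applies at $\zeta=\delta$. Since $F(\zeta,\cdot)$ is injective,
\begin{equation}\label{trace}
\hat U(x,0+)=U_b(x),\qquad\hat U(x,\delta-)=U_s(x)\qquad\text{for a.e. }x .
\end{equation}

\emph{2. The physical plane.} The pair $(1,0)$ gives $(Ya)_x=\Sigma_\zeta$, and \eqref{Ylim} gives $Y_x=\Sigma$. Thus the distribution $Y_\zeta-Ya$ does not depend on $x$. It vanishes for $x<1$, where $Y=x\sigma(\zeta)$ and $\sigma'=a\sigma$ by Lemma \ref{profiles}. Hence
\[
Y_x=\Sigma,\qquad Y_\zeta=Ya,\qquad C^{-1}x\le Y_\zeta\le Cx .
\]
So $Y$ is Lipschitz on bounded sets. Put $b(x)=Y(x,0)$ and $\chi(x)=Y(x,\delta)$. For $x>0$, the map $(x,\zeta)\mapsto(x,Y)$ is a locally bi-Lipschitz bijection from the strip onto $\{b(x)<y<\chi(x)\}$. Define $U(x,Y(x,\zeta))=\hat U(x,\zeta)$ there, and $U=U_\infty$ for $y>\chi(x)$.

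By \eqref{Ylim} and \eqref{trace}, the derivatives of $b$ and $\chi$ are
\begin{equation}\label{slopes}
b'=\Sigma(0,U_b),\qquad s=\Sigma(\delta,U_s).
\end{equation}
Since $\Sigma(0,U)=v/u$ and $|U_b|=q^b$, the conditions \eqref{bc} hold. Lemma \ref{polar} gives $U_s=G(s)$. Estimate \eqref{m1} and the bound on $\TV U(x,\cdot)$ follow from \eqref{limb}.

\emph{3. The weak formulation.} Let $0\le\varphi\in C^1_c(\mathbb R^2)$ and $\phi(x,\zeta)=\varphi(x,Y(x,\zeta))$. By the chain rule,
\[
Y\eta\,\phi_x+f\phi_\zeta+g\phi=Y_\zeta\,\big(\cE\varphi_x+\cQ\varphi_y+\nabla_W\cE\cdot E\,\varphi\big).
\]
Change variables in \eqref{weak}, and integrate by parts in the region $y>\chi(x)$, where $U$ is constant. We obtain
\begin{align*}
I(\cE,\cQ;\varphi)&\ge\int_0^\infty\big((\cQ-s\cE)(U_s)-(\cQ-s\cE)(U_\infty)\big)\varphi(x,\chi(x))\,\dd x\\
&\quad-\int_0^\infty(\cQ-b'\cE)(U_b)\,\varphi(x,b(x))\,\dd x .
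\end{align*}
The first integral is nonnegative by Lemma \ref{polar}. The second vanishes if $\varphi=0$ on $\Gamma$, and it vanishes for every $\varphi$ if $(\cE,\cQ)=\pm(\rho u,\rho v)$. This proves both conditions of Definition \ref{def}, since every test function is a difference of nonnegative ones. As $W_x=E-H_y$ is locally a measure, $U\in BV_{\rm loc}(\Omega)$.

\emph{4. Comparison with conical flows.} Let $V$ be any profile with $F_2(\delta,V(\delta))=1$. Put $\sigma(\zeta)=\Sigma(\zeta,V(\zeta))$ and $d_V(x)=\sup_\zeta|\hat U(x,\zeta)-V(\zeta)|$. By \eqref{Ylim},
\[
\Big|\frac{Y(x,\zeta)}{x}-\sigma(\zeta)\Big|\le\frac Cx\int_0^xd_V(t)\,\dd t .
\]
Since $V(\zeta)=\tilde U(\sigma(\zeta);\sigma(\delta))$ and $\tilde U$ is Lipschitz,
\begin{equation}\label{compare}
\sup_{b(x)<y<\chi(x)}\big|U(x,y)-\tilde U(y/x;\sigma(\delta))\big|\le d_V(x)+\frac Cx\int_0^xd_V(t)\,\dd t .
\end{equation}
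Taking $V=U_0$ and using \eqref{limb} gives \eqref{m2}.
\end{proof}

\section{Asymptotic Behavior of the Entropy Solution}\label{s7}

\begin{theorem}
The solution constructed in \S\ref{s6} satisfies part (ii) of the Main Theorem.
\end{theorem}

\begin{proof}
Fix $X\ge2$. The sum of $k/x_n$ over $X\le x_n\le X^2$ tends to $\ln X$ as $N\to\infty$. By \eqref{integrable}, each of our realizations with $N$ large has a step $n$ in this range with $S^n\le C/\ln X$. Since $\cF$ is nonincreasing, for all $m\ge n$ we have
\[
S^m\le\cF^m\le\cF^n\le\frac{C}{\ln X}+C\,\TV\{p^b(x):x\ge X\}=:\varrho(X).
\]
Passing to the limit in \eqref{near} gives
\[
\sup_\zeta|\hat U(x,\zeta)-P(\zeta;U_b(x))|+|U_s(x)-P(\delta;U_b(x))|\le C\varrho(X)\qquad\text{for }x>X^2 .
\]
Here $\varrho(X)\to0$ as $X\to\infty$.

The function $U_b$ has bounded variation, so it has a limit $U_b(\infty)$. Let $V=P(\cdot\,;U_b(\infty))$. The last estimate shows that $d_V(x)\to0$ and $U_s(x)\to V(\delta)$ as $x\to\infty$. In particular $F_2(\delta,V(\delta))=1$, and \eqref{slopes} gives
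\[
s_\infty=\Sigma(\delta,V(\delta)),\qquad b'_\infty=\Sigma(0,V(0)).
\]
Now \eqref{m3} follows from \eqref{compare}. Finally, Lemma \ref{profiles} gives $\tilde U(b'_\infty;s_\infty)=U_b(\infty)$. This state has slope $v/u=b'_\infty$ and speed $\lim_{x\to\infty}q^b(x)$, which is \eqref{m4}.
\end{proof}

\end{document}
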